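\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tn}{\tilde\nu}
\newcommand{\Lie}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}

\title{A short proof of the classification of local conservation laws of Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anco and Pohjanpelto proved that the local conservation laws of the free Maxwell equations in Minkowski space are spanned by the linear ones and by the stress-energy, zilch, and chiral currents, extended by conformal Lie derivatives. A short, self-contained proof of this theorem is given, for arbitrary smooth currents and with the same bounds on the orders. It uses neither characteristics nor adjoint symmetries. In spinor variables, the leading term of a multilinear current is a syzygy of the four components of the total momentum. For three fields every such syzygy is trivial. For two fields it is determined, up to trivial ones, by its values at zero total momentum, and there the conservation equation becomes the Killing spinor equation.
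\end{abstract}

\maketitle

\section{Introduction}

The source-free Maxwell equations have infinitely many local conservation laws. Those formed from the stress-energy tensor and a conformal Killing vector go back to Bessel-Hagen \cite{BH}. Lipkin \cite{Lipkin} found the zilch tensor, and Fushchich and Nikitin \cite{FN} found further quadratic conserved quantities, now called chiral, which change sign under electric-magnetic duality. Each of these generates more when the field is replaced by its Lie derivatives along conformal Killing vectors. Anco and Pohjanpelto \cite{AP} proved that these currents, with the linear ones, exhaust the local conservation laws.

Their proof is indirect. It establishes a bijection between conservation laws and classes of characteristics, which takes extra work because Maxwell's equations obey differential identities. It then classifies all adjoint symmetries, removing gauge terms at each order by means of integrability conditions. Finally it computes characteristics of the known currents, to decide which adjoint symmetries come from conservation laws. The factorization of Killing spinors is quoted from twistor theory. The only other complete proof known to us, the extension to arbitrary spin \cite{APspin}, follows the same route.

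In this paper we work with the current itself. By Taylor's formula it suffices to treat currents that are multilinear in one, two, or three solutions. These are polynomials in spinor variables, and the leading part of the total derivative is multiplication by the total momentum $P_a$. The classification thus reduces to solving the polynomial equation $P_aJ^a=0$. This is easy, because for a suitable ordering the components of $P_a$ have no variables in common in their leading monomials. The three stages of the earlier proof are not needed, and the factorization of Killing spinors is proved directly. Beyond standard two-spinor calculus we use only the Poincar\'e lemma, polynomial division, and Hilbert's Nullstellensatz.

Several ingredients are well known. Encoding multilinear differential expressions as polynomials is the symbolic method of Gel'fand and Dikii \cite{GD}, applied to conserved densities of massive free fields by Abellanas and Galindo \cite{AG}. The study of variations of currents through Koszul complexes belongs to the theory of Vinogradov's spectral sequence \cite{Vin,Verb}; see Tsujishita \cite{Tsu} for the Klein--Gordon equation. Closest to our treatment of quadratic currents is the unfolded approach to bilinear currents of massless fields \cite{GSV,GV,Tat}. It uses the same spinor variables, and its $\sigma_-$-cohomology is, for gauge invariant currents, dual to the Koszul homology that appears here. Descent on the order with Killing spinors as leading coefficients is taken from Refs.~\cite{AP,PA}. Our contribution is the short solution of $P_aJ^a=0$ in Proposition~\ref{syz} and its use to obtain the whole classification, nonlinear currents included.

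The results are stated in Sec.~\ref{results}, and the polynomial notation is set up in Sec.~\ref{prelim}. Leading terms are classified in Sec.~\ref{leading} and currents in Sec.~\ref{currents}. Sec.~\ref{conversion} identifies the spinorial currents with the tensorial ones, and Sec.~\ref{conclude} contains closing remarks. Spinor conventions are those of Penrose and Rindler \cite{PR}.

\section{Main Results}
\label{results}

Maxwell's equations for a real 2-form $F$ on Minkowski space $(\mathbb R^4,\eta)$ are
\begin{equation}
\partial^aF_{ab}=0,\qquad \partial^a{*F}_{ab}=0 .
\label{ME}
\end{equation}
A differential function of order $q$ is a smooth function of $x$, $F$, and the derivatives of $F$ up to order $q$. We write $D_a$ for the total derivative. All identities between differential functions are understood to hold on solutions of \eqref{ME}. A current $\Psi^a$ is \emph{conserved} if $D_a\Psi^a=0$, and \emph{trivial} if $\Psi^a=D_b\Theta^{ab}$ for some skew differential function $\Theta^{ab}$. A \emph{conservation law} is an equivalence class of conserved currents modulo trivial ones. Its order is the least order of a current in the class.

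Let $\xi^a$ be a real conformal Killing vector and $Y^{ab}=Y^{[ab]}$ a real conformal Killing--Yano tensor:
\begin{equation}
\partial^{(a}\xi^{b)}=\tfrac14\eta^{ab}\partial_c\xi^c,\qquad
\partial^{(a}Y^{b)c}=\tfrac13\eta^{ab}\partial_dY^{dc}+\tfrac13\eta^{c(a}\partial_dY^{b)d}.
\end{equation}
Put
\begin{equation}
Y^{abcd}=Y^{ab}Y^{cd}-Y^{a[c}Y^{d]b}-3\eta^{[a|[c}Y_e{}^{d]}Y^{e|b]}
+\tfrac12\eta^{a[c}\eta^{d]b}Y_{ef}Y^{ef},
\label{Ydef}
\end{equation}
which is $\frac32$ times the Weyl part of $Y^{ab}Y^{cd}$. The Lie derivative $\Lie_\xi$ commutes with $d$ and, on 2-forms, with $*$. Hence $G=\Lie_\xi F$ is a solution whenever $F$ is. The stress-energy, zilch, and chiral currents are
\begin{align}
\Psi^a_T&=\big(F^{ac}F_{bc}-\tfrac14\delta^a_bF^{cd}F_{cd}\big)\xi^b,\\
\Psi^a_Z&=\big({*F}^{ac}G_{bc}-F^{ac}{*G}_{bc}\big)\xi^b,\\
\Psi^a_V&=F_{bc}H^{abc}+4F^{[a}{}_cH_b{}^{b]c},\qquad
H^{abc}=Y^{bcde}D^aG_{de}+\tfrac35G_{de}\,\partial^aY^{bcde}.
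\label{V}
\end{align}
The chiral current is equivalent (Sec.~\ref{conversion}) to the first order current
\begin{align}
\Psi^a_{\hat V}={}&-Y^{bcde}G_{de}D^aF_{bc}-4G^{[a}{}_cD_b\big(Y^{b]cde}F_{de}\big)\nonumber\\
&+\tfrac35F_{bc}G_{de}\,\partial^aY^{bcde}-\tfrac85F^{[a}{}_cG_{de}\,\partial_bY^{b]cde}.
\label{Vhat}
\end{align}
A superscript $(n)$ on a current means that $F$ is replaced in it by $(\Lie_\xi)^nF$. The linear currents are
\begin{equation}
\Psi^a_W=W_bF^{ab}+\tilde W_b\,{*F}^{ab},\qquad
\partial_{[a}W_{b]}+{*\partial}_{[a}\tilde W_{b]}=0,
\label{W}
\end{equation}
where $W,\tilde W$ depend only on $x$.

The following results are due to Anco and Pohjanpelto \cite{AP}. Theorem~\ref{main} is their main theorem.

\begin{theorem}\label{nontrivial}
For nonzero $\xi$ and $Y$, the currents $\Psi^{(n)}_T$, $\Psi^{(n)}_Z$, $\Psi^{(n)}_{\hat V}$ define non-trivial conservation laws of orders $n$, $n+1$, $n+1$, respectively.
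\end{theorem}

\begin{theorem}\label{main}
A conserved current of order $q\ge0$ is equivalent to the sum of a current $\Psi_W$ and a finite linear combination of currents
\[
\Psi^{(n)}_T\quad(0\le n\le q),\qquad
\Psi^{(n)}_Z,\ \Psi^{(n)}_{\hat V}\quad(0\le n\le q-1),
\]
formed from conformal Killing vectors $\xi$ and conformal Killing--Yano tensors $Y$.
\end{theorem}

The \emph{weight} of a polynomial current is the largest total number of derivatives of the field in any of its terms. The three families have weights $2n$, $2n+1$, $2n+2$.

\begin{proposition}\label{count}
Modulo trivial currents and quadratic conserved currents of lower weight, the currents $\Psi^{(n)}_T$, $\Psi^{(n)}_Z$, $\Psi^{(n)}_{\hat V}$ span spaces of respective dimensions
\begin{gather*}
\tfrac13(n+1)^2(2n+3)^2(4n+5),\qquad \tfrac13(n+2)^2(2n+3)^2(4n+7),\\
\tfrac23(n+1)(n+3)(2n+3)(2n+7)(4n+9).
\end{gather*}
\end{proposition}

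\section{Preliminaries}
\label{prelim}

We allow complex-valued currents and take real parts at the end. Write $F=F^++F^-$, with $F^+_{ab}=\phi_{AB}\epsilon_{A'B'}$ and $F^-$ its complex conjugate. Equations \eqref{ME} say that $\partial_{CC'}\phi_{AB}$ is symmetric in $ABC$. Since derivatives commute, $\partial_{C_1C_1'}\cdots\partial_{C_rC_r'}\phi_{AB}$ is then symmetric in all its unprimed indices and in all its primed indices. Conversely, any finite set of such symmetric spinors, for $r=0,\dots,q$, occurs as the Taylor coefficients of a polynomial solution. Their components and the conjugates of these are therefore free coordinates on the jets of solutions at a point.

Introduce independent commuting variables $\lambda_A,\tl_{A'}$, and let $k_{AA'}=\lambda_A\tl_{A'}$. We encode the jet coordinates by
\begin{equation}
\partial_{c_1}\cdots\partial_{c_r}\phi_{AB}\mapsto k_{c_1}\cdots k_{c_r}\lambda_A\lambda_B,\qquad
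\partial_{c_1}\cdots\partial_{c_r}\bar\phi_{A'B'}\mapsto k_{c_1}\cdots k_{c_r}\tl_{A'}\tl_{B'},
\label{code}
\end{equation}
which amounts to evaluation on plane waves. The coordinates correspond one-to-one to the monomials of bidegrees $(r+2,r)$ and $(r,r+2)$ in $(\lambda,\tl)$. We say that these have \emph{helicity} $+$ and $-$, respectively.

For $p\le3$ solutions $F_1,\dots,F_p$ we use the first $p$ of the pairs $(\lambda,\tl)$, $(\mu,\tm)$, $(\nu,\tn)$. A $p$-linear differential function of these solutions is then the same thing as an \emph{admissible} polynomial, meaning one whose monomials have helicity $+$ or $-$ in each pair. Terms of weight $w$ have degree $2w+2p$. The coefficients may be smooth functions of $x$ or, more generally, differential functions of one further solution $F$. If $\partial_a$ denotes the total derivative of the coefficients, then
\begin{equation}
D_a=\partial_a+P_a,\qquad
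P_{AA'}=\lambda_A\tl_{A'}+\mu_A\tm_{A'}+\nu_A\tn_{A'},
\end{equation}
where only the first $p$ terms of $P$ are present. Multiplication by $P_a$ preserves the helicities and raises the weight by one.

Split a $p$-linear conserved current by weight, $J=J_w+J_{w-1}+\dots+J_0$. The two highest terms of $D_aJ^a=0$ are
\begin{equation}
P_aJ^a_w=0,\qquad \partial_aJ_w^a+P_aJ_{w-1}^a=0,
\label{top}
\end{equation}
with $J_{-1}=0$. We call a polynomial vector $J^a$ with $P_aJ^a=0$ a \emph{syzygy}. It is a \emph{Koszul} syzygy if $J^a=P_b\Theta^{ab}$ for some skew polynomial $\Theta^{ab}$.

\begin{lemma}\label{descent}
Suppose that $J_w$ is a Koszul syzygy for every value of the arguments of its coefficients. Then there is a skew $p$-linear $\Theta^{ab}$, with coefficients of the same kind, such that $J^a-D_b\Theta^{ab}$ has weight less than $w$, or vanishes if $w=0$. If $J$ is symmetric in $F_1,\dots,F_p$, then $\Theta$ can be chosen symmetric.
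\end{lemma}

\begin{proof}
Taking homogeneous components in $J^a_w=P_b\Theta^{ab}$, we may assume that $\Theta$ is admissible of weight $w-1$, hence zero if $w=0$. Such polynomials form a finite dimensional space, on which the map $\Theta^{ab}\mapsto P_b\Theta^{ab}$ has a linear right inverse defined on its image. Applying it to $J_w$ gives a $\Theta$ whose coefficients are constant linear combinations of those of $J_w$. The term of weight $w$ in $D_b\Theta^{ab}$ is $J_w^a$. For the last claim, symmetrize $\Theta$.
\end{proof}

\section{Classification of leading terms}
\label{leading}

\subsection{Syzygies}

We first recall an elementary fact about Gr\"obner bases \cite{CLO}, with its proof.

\begin{lemma}\label{groebner}
Let $f_1,\dots,f_r$ be complex polynomials whose leading monomials $m_1,\dots,m_r$, for some monomial order, are squarefree and pairwise coprime.

(i) If $\sum_i g_if_i=0$, then $g_i=\sum_j\theta_{ij}f_j$ for some skew polynomial matrix $\theta$.

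(ii) A polynomial vanishing at all common zeros of the $f_i$ lies in the ideal $(f_1,\dots,f_r)$.
\end{lemma}

\begin{proof}
Consider any sum $h=\sum g_if_i$. The substitution $g_i\to g_i-cf_j$, $g_j\to g_j+cf_i$ leaves $h$ unchanged. Use it for $i=r,\dots,2$ in turn to divide $g_i$ by $f_1,\dots,f_{i-1}$, so that no monomial of $g_i$ is divisible by an $m_j$ with $j<i$. By coprimality, the nonzero products $g_if_i$ now have distinct leading monomials. So if $h=0$, all the new $g_i$ vanish, which is (i). If $h\ne0$, its leading monomial is divisible by some $m_i$.

Now let $g$ vanish at the common zeros. After division by the $f_i$, no monomial of $g$ is divisible by any $m_i$. By the Nullstellensatz, some power of $g$ lies in the ideal. If $g\ne0$, some $m_i$ therefore divides a power of the leading monomial of $g$. Being squarefree, it divides that monomial itself, a contradiction.
\end{proof}

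Give the variables $\lambda_A,\tl_{A'}$ size 3, give $\mu_0,\tm_{1'},\nu_1,\tn_{0'}$ size 4, and give the other four size 1. Order monomials by the sum of the sizes of their factors, breaking ties lexicographically. For $p=3$ the leading monomials of $P_{00'},P_{11'},P_{01'},P_{10'}$ are
\begin{equation}
\lambda_0\tl_{0'},\qquad \lambda_1\tl_{1'},\qquad \mu_0\tm_{1'},\qquad \nu_1\tn_{0'} .
\label{lead}
\end{equation}
For $p=2$ the first three are unchanged. So Lemma~\ref{groebner} applies to all four components of $P$ when $p=3$, and to $P_{00'},P_{11'},P_{01'}$ when $p=2$.

\begin{proposition}\label{syz}
(i) For $p=1$, an admissible syzygy of weight $w\ge1$ is Koszul. One of weight $0$ has the form $\lambda^A\lambda_BU^{BA'}+\tl^{A'}\tl_{B'}\tilde U^{AB'}$ with constant $U,\tilde U$.

(ii) For $p=2$, a syzygy $J$ of definite helicities satisfies
\begin{equation}
J^a(\lambda,\tl,\lambda,-\tl)=\sigma(\lambda,\tl)\,k^a
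\label{symbol}
\end{equation}
for a polynomial $\sigma$, called its \emph{symbol}. It is Koszul if and only if $\sigma=0$.

(iii) For $p=3$, every syzygy is Koszul.
\end{proposition}

\begin{proof}
Part (iii) is Lemma~\ref{groebner}(i). For the other parts, note that a polynomial spinor with $u^A\lambda_A=0$ is a polynomial multiple of $\lambda^A$, and likewise for $\tl$.

(ii) Differentiate $P_aJ^a=0$ with respect to each spinor variable. At any point where $P=0$ this gives
\begin{equation}
J^{AA'}\lambda_A=J^{AA'}\mu_A=0,\qquad J^{AA'}\tl_{A'}=J^{AA'}\tm_{A'}=0 .
\label{kill}
\end{equation}
Since $P(\lambda,\tl,\lambda,-\tl)=0$, we obtain \eqref{symbol}, and a Koszul syzygy has $\sigma=0$.

Conversely, let $\sigma=0$. We claim that $J$ vanishes wherever $P$ does. If $\lambda,\mu$ are linearly independent, or $\tl,\tm$ are, this follows from \eqref{kill}. Otherwise $(\lambda,\tl,\mu,\tm)=(\alpha\pi,\beta\tilde\pi,\gamma\pi,\delta\tilde\pi)$ with nonzero spinors $\pi,\tilde\pi$ and $\alpha\beta+\gamma\delta=0$. By continuity we may assume $\alpha\beta\gamma\delta\ne0$. Then $(\mu,\tm)=(t\lambda,-t^{-1}\tl)$ for some $t\ne0$, and the helicity of the second pair gives $J^a=t^{\pm2}\sigma k^a=0$.

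Now consider a common zero of $P_{00'},P_{11'},P_{01'}$. There $P_{10'}J^{10'}=0$, so $J^{10'}=0$: directly if $P_{10'}\ne0$, and by the claim if $P_{10'}=0$. By Lemma~\ref{groebner}(ii), $J^{10'}$ lies in the ideal of these three polynomials. We can thus make $J^{10'}=0$ by subtracting a Koszul syzygy. What remains is a relation among $P_{00'},P_{11'},P_{01'}$, which is Koszul by Lemma~\ref{groebner}(i).

(i) Here the Koszul syzygies are $\theta^{AB}\lambda_B\tl^{A'}+\lambda^A\tilde\theta^{A'B'}\tl_{B'}$ with $\theta,\tilde\theta$ symmetric. By symmetry between primed and unprimed indices, we may assume that $J$ has bidegree $(w+2,w)$. From $P_aJ^a=0$ we get $J^{AA'}\tl_{A'}=f\lambda^A$, where $f$ vanishes at $\tl=0$. Writing $f=\alpha^{A'}\tl_{A'}$ yields
\[
J^{AA'}=\lambda^A\alpha^{A'}+\beta^A\tl^{A'},
\]
with $\alpha,\beta$ of bidegrees $(w+1,w)$, $(w+2,w-1)$. For $w=0$ this is the asserted form. For $w\ge1$ write $\alpha^{A'}=m^{A'B'}\tl_{B'}$ and $\beta^A=n^{AB}\lambda_B$. The symmetric parts of $m,n$ contribute a Koszul syzygy. The skew parts contribute $g\lambda^A\tl^{A'}$, where $g$ has positive degree in $\lambda$, say $g=g^B\lambda_B$. This too is Koszul, with $\theta^{AB}=2\lambda^{(A}g^{B)}$ and $\tilde\theta=0$.
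\end{proof}

\subsection{Killing spinors}

Let $\K_{r,s}$ be the space of polynomials $\sigma(x;\lambda,\tl)$ of bidegree $(r,s)$, with coefficients smooth in $x$, such that
\begin{equation}
k^a\partial_a\sigma=0 .
\label{KS}
\end{equation}
This is the Killing spinor equation for the coefficients. In particular \cite{PR}, $\K_{1,1}$ is the complex span of the functions $\xi\cdot k$ with $\xi$ a real conformal Killing vector. The space $\K_{2,0}$ consists of the functions $y(\lambda)=y^{AB}\lambda_A\lambda_B$ for which $Y^{ab}=y^{AB}\epsilon^{A'B'}+\cc$ is a conformal Killing--Yano tensor, and $\K_{0,2}$ consists of the functions $\bar y(\tl)$.

The next lemma is the known twistor factorization \cite{PR}. Its proof follows the usual localization method for invariants of an additive group action \cite{vdE}.

\begin{lemma}\label{factor}
The spaces $\K_{r,r}$, $\K_{r+4,r}$, $\K_{r,r+4}$ are spanned over $\mathbb C$ by the functions
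\[
(\xi\cdot k)^r,\qquad y(\lambda)^2(\xi\cdot k)^r,\qquad \bar y(\tl)^2(\xi\cdot k)^r,
\]
respectively, with $\xi$ real. Moreover, $\dim\K_{r,s}=\frac1{12}(r+1)(r+2)(s+1)(s+2)(r+s+3)$.
\end{lemma}

\begin{proof}
First, $\sigma\in\K_{r,s}$ is polynomial in $x$. Let $d=(r+1)(s+1)$. For generic points $z_1,\dots,z_d$ in $(\lambda,\tl)$-space, interpolation expresses the coefficients of $\sigma$ as constant linear combinations of the functions $\sigma(x;z_i)$. The $i$th of these is annihilated by $k_i\cdot\partial$, where $k_i=k(z_i)$. So $\prod_i(k_i\cdot\partial)\,\sigma=0$ for generic, and hence for all, null vectors $k_i$. Null vectors span $\mathbb C^4$, so all derivatives of $\sigma$ of order $d$ vanish. We may now let $x$ be complex, and \eqref{KS} says that $\sigma$ is invariant under $x\mapsto x+tk$.

The functions $\omega^{A'}=x^{AA'}\lambda_A$ and $\tilde\omega^A=x^{AA'}\tl_{A'}$ are invariant and satisfy
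\[
N:=\omega^{A'}\tl_{A'}-\tilde\omega^A\lambda_A=0 .
\]
If $\lambda\ne0$ and $\tl\ne0$, the linear map $x\mapsto(\omega,\tilde\omega)$ has kernel $\mathbb Ck$, so it is onto the hyperplane $N=0$. Put $Z=(\lambda,\omega)$ and $\tilde Z=(\tl,\tilde\omega)$. We show that $\sigma$ is a polynomial in $Z,\tilde Z$.

Where $k^{11'}=\lambda_0\tl_{0'}\ne0$, translate $x$ along $k$ to make $x^{11'}=0$. Then
\[
x^{01'}=\omega^{1'}/\lambda_0,\qquad x^{10'}=\tilde\omega^1/\tl_{0'},\qquad
x^{00'}=(\omega^{0'}-x^{10'}\lambda_1)/\lambda_0 .
\]
Hence $\lambda_0^i\tl_{0'}^j\,\sigma=f(Z,\tilde Z)$ for some $i,j\ge0$ and some polynomial $f$. If $i>0$, then $f$ vanishes at the points of $\{N=\lambda_0=0\}$ with $\lambda\neq0$, $\tl\ne0$. These are dense in that set, because $N|_{\lambda_0=0}$ is an irreducible quadratic form. So $f=\lambda_0f_1+Nf_2$, and a factor $\lambda_0$ can be cancelled. The same applies to $\tl_{0'}$, and we reach $i=j=0$.

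Likewise, a polynomial in $Z,\tilde Z$ represents zero only if it is divisible by the irreducible form $N$. Thus $\K_{r,s}$ is the space of polynomials of bidegree $(r,s)$ in $(Z,\tilde Z)$ modulo $N$. Its dimension is $\binom{r+3}3\binom{s+3}3-\binom{r+2}3\binom{s+2}3$, as stated. A monomial of bidegree $(r,r)$ is a product of $r$ elements of $\K_{1,1}$. One of bidegree $(r+4,r)$ or $(r,r+4)$ has in addition two factors from $\K_{2,0}$ or $\K_{0,2}$. Polarization turns these products into combinations of the stated powers.
\end{proof}

\section{Classification of Currents}
\label{currents}

\subsection{Quadratic currents and their symbols}

We identify a quadratic conserved current with its polarization $J$, a symmetric bilinear conserved current whose coefficients depend on $x$. Suppose $J$ has weight at most $w$. By \eqref{top} and Proposition~\ref{syz}(ii), each helicity component of $J_w$ has a symbol $\sigma_{hh'}(x;\lambda,\tl)$, where $h,h'=\pm$. Evaluate the second equation in \eqref{top} at $(\lambda,\tl,\lambda,-\tl)$. The term containing $P$ drops out, and what remains is the Killing spinor equation \eqref{KS}. Counting degrees, we find
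\begin{equation}
\sigma_{+-}\in\K_{w+1,w+1},\qquad \sigma_{++}\in\K_{w+3,w-1},\qquad \sigma_{--}\in\K_{w-1,w+3},
\label{spaces}
\end{equation}
the last two spaces being zero for $w=0$.

At the point $(\lambda,\tl,\lambda,-\tl)$, interchanging the two pairs is the same as changing the sign of both primed spinors, and this multiplies $J_w$ by $(-1)^w$. So the symmetry of $J$ gives $\sigma_{h'h}=(-1)^w\sigma_{hh'}$. In particular $\sigma_{-+}$ is determined by $\sigma_{+-}$, and
\begin{equation}
\sigma_{++}=\sigma_{--}=0\qquad\text{for odd }w.
\label{odd}
\end{equation}
We call $(\sigma_{+-},\sigma_{++},\sigma_{--})$ the symbol of $J$ at weight $w$.

Let $\psi_{AB}$ be the spinor of $G=\Lie_\xi F$, and let $\kappa^{ABCD}=y^{(AB}y^{CD)}$. Define
\begin{align}
\Phi_T^{AA'}&=\xi_{BB'}\phi^{AB}\bar\phi^{A'B'},\\
\Phi_Z^{AA'}&=\ii\,\xi_{BB'}\big(\phi^{AB}\bar\psi^{A'B'}-\psi^{AB}\bar\phi^{A'B'}\big),\\
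\Phi_V^{AA'}&=\phi^A{}_BU^{BA'}+\cc,\qquad
U^{BA'}=\kappa^{BCDE}\partial_C^{A'}\psi_{DE}+\tfrac35\psi_{DE}\,\partial_C^{A'}\kappa^{BCDE}.
\label{U}
\end{align}
These are nonzero constant multiples of $\Psi_T,\Psi_Z,\Psi_V$, as we check in Sec.~\ref{conversion}.

\begin{proposition}\label{models}
The currents $\Phi^{(n)}_T$, $\Phi^{(n)}_Z$, $\Phi^{(n)}_V$ are conserved. Up to nonzero constant factors, their symbols at weights $2n$, $2n+1$, $2n+2$ are
\[
(u^{2n+1},0,0),\qquad (u^{2n+2},0,0),\qquad
\big(0,\ y(\lambda)^2u^{2n+1},\ \bar y(\tl)^2u^{2n+1}\big),
\]
where $u=\xi\cdot k$. At each weight these symbols span all triples allowed by \eqref{spaces} and \eqref{odd}.
\end{proposition}

\begin{proof}
It suffices to prove conservation for $n=0$. For $\Phi_T$ and $\Phi_Z$ it follows at once from the field equations and $\partial^{(A'}_{(A}\xi^{B')}_{B)}=0$. For $\Phi_V$ we need $\partial^{(A}_{A'}U^{B)A'}=0$. Since $y(\lambda)^2\in\K_{4,0}$, we have $\partial^{(A}_{A'}\kappa^{BCDE)}=0$. Thus, for a spinor $\rho$ symmetric in its unprimed indices,
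\[
\partial^A_{A'}\kappa^{BCDE}=4\epsilon^{A(B}\rho^{CDE)}_{A'},\qquad
\partial_{CA'}\kappa^{BCDE}=5\rho^{BDE}_{A'} .
\]
The operator $\partial^A_{A'}\partial_C^{A'}$ is a multiple of $\delta^A_C\,\Box$. Applying $\partial_F^{A'}$ to the Killing spinor equation therefore gives $\Box\kappa=0$, and also $\Box\psi=0$. So the terms with second derivatives drop out of $\partial^{(A}_{A'}U^{B)A'}$. As $\partial_C^{A'}\psi_{DE}$ is symmetric in $CDE$, the remaining terms are
\[
3\,\rho^{DE(B}_{A'}\,\partial^{A)A'}\psi_{DE}+3\,\rho^{A'DE(B}\,\partial^{A)}_{A'}\psi_{DE}=0 .
\]

To leading order, $\Lie_\xi$ multiplies by $u=\xi\cdot k$ in the first argument, and by $v=\xi^{AA'}\mu_A\tm_{A'}$ in the second. The leading $(+,-)$ terms of $\Phi^{(n)}_T$ and $\Phi^{(n)}_Z$ are therefore
\[
\tfrac12\xi_{BB'}\lambda^A\lambda^B\tm^{A'}\tm^{B'}u^nv^n
\]
and $\ii(v-u)$ times this. The leading $(+,+)$ term of $\Phi^{(n)}_V$ is the symmetrization of
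\[
\lambda^A\lambda_B\,\kappa^{BCDE}\mu_C\mu_D\mu_E\,\tm^{A'}u^nv^{n+1},
\]
and similarly for $(-,-)$. Set $\mu=\lambda$ and $\tm=-\tl$, so that $v=-u$. The stated symbols follow, symmetrization having no effect in the last case because the weight is even.

Finally, replacing $y$ by $e^{\ii\pi/4}y$ multiplies the last two entries of the chiral symbol by $\ii$ and $-\ii$. So each entry can be obtained separately, and the spanning claim is Lemma~\ref{factor}.
\end{proof}

\subsection{Equivalence classes of conserved currents}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Psi[F]$ be a conserved current of order $q$. Solutions form a vector space, so the variations
\[
\delta^p\Psi[F](F_1,\dots,F_p)=\partial_{t_1}\cdots\partial_{t_p}
\Psi[F+t_1F_1+\dots+t_pF_p]\big|_{t_i=0}
\]
are $p$-linear conserved currents, of weight at most $pq$. Taylor's formula reads
\begin{equation}
\Psi[F]=\Psi[0]+\delta\Psi[0](F)+\tfrac12\delta^2\Psi[0](F,F)
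+\tfrac12\int_0^1(1-t)^2\,\delta^3\Psi[tF](F,F,F)\,dt .
\end{equation}
The first term is a divergence-free vector field on $\mathbb R^4$, which is trivial by the Poincar\'e lemma. We treat the other three in turn.

\emph{The remainder.} By Proposition~\ref{syz}(iii), Lemma~\ref{descent} applies to a trilinear conserved current at every weight. Hence $\delta^3\Psi^a[F](F_1,F_2,F_3)=D_b\Theta^{ab}[F](F_1,F_2,F_3)$ for any four solutions, with $\Theta$ a skew differential function. Substituting $tF,F,F,F$ and integrating over $t$ shows that the remainder is trivial.

\emph{The linear term.} By Proposition~\ref{syz}(i) and Lemma~\ref{descent}, it is equivalent to a current of weight $0$ of the form $\phi^A{}_BU^{BA'}(x)+\bar\phi^{A'}{}_{B'}\tilde U^{AB'}(x)$. This is $-F^{+a}{}_bU^b-F^{-a}{}_b\tilde U^b$, and so equals $W_bF^{ab}+\tilde W_b\,{*F}^{ab}$ for some $W(x),\tilde W(x)$. Its divergence is $F^{ab}(\partial_{[a}W_{b]}+{*\partial}_{[a}\tilde W_{b]})$, so $W,\tilde W$ satisfy \eqref{W}.

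\emph{The quadratic term.} Let $w\le2q$ be its weight. By Proposition~\ref{models} we can cancel its symbol by subtracting a linear combination of currents $\Phi^{(n)}_T,\Phi^{(n)}_Z,\Phi^{(n)}_V$ of weight $w$. The leading term is then Koszul by Proposition~\ref{syz}(ii), and Lemma~\ref{descent} lowers the weight. Repeating this, we reach zero. The currents subtracted have $2n\le2q$, $2n+1\le2q$, and $2n+2\le2q$, respectively, which are the bounds in the theorem.

To finish, replace $\Psi_V^{(n)}$ by the equivalent current $\Psi_{\hat V}^{(n)}$ and take real parts.
\end{proof}

\subsection{Non-triviality and dimensions}

The two supplementary results need one more lemma.

\begin{lemma}\label{injective}
A trivial quadratic current of weight at most $w$ has zero symbol at weight $w$.
\end{lemma}

\begin{proof}
Let $J^a=D_b\Theta^{ab}$. Passing to the quadratic Taylor term of $\Theta$, we may assume that $\Theta$ is bilinear. Let $\theta$ be its leading term, of weight $w'$. If $w'<w$, then $J_w$ is Koszul and we are done.

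If $w'\ge w$, then $P_b\theta^{ab}=0$. Number the components of $P$ as in \eqref{lead}. By Lemma~\ref{groebner}(i), we can make $\theta^{4b}=0$ by subtracting $P_c\Xi^{abc}$ with $\Xi$ totally skew. The equations $P_b\theta^{ab}=0$ then say that $(\theta^{23},\theta^{31},\theta^{12})$ is proportional to $(P_1,P_2,P_3)$. The factor is a polynomial, since $P_1$ and $P_2$ are coprime. So altogether $\theta^{ab}=P_c\Xi^{abc}$ with $\Xi$ totally skew. As in Lemma~\ref{descent}, $\Xi$ can be taken admissible of weight $w'-1$ with smooth coefficients. Subtracting $D_c\Xi^{abc}$ from $\Theta^{ab}$ lowers $w'$ without changing $J$, and we repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nontrivial} and Proposition~\ref{count}]
For nonzero $\xi$ and $Y$ the symbols in Proposition~\ref{models} are nonzero. By Lemma~\ref{injective}, the currents are non-trivial and are not equivalent to quadratic currents of lower weight. An equivalent current of order $q$ has an equivalent quadratic Taylor term of weight at most $2q$. Hence $q\ge n$, $n+1$, $n+1$, respectively, and these orders are attained by $\Psi^{(n)}_T,\Psi^{(n)}_Z,\Psi^{(n)}_{\hat V}$.

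By Lemmas~\ref{descent} and~\ref{injective} and Proposition~\ref{syz}(ii), the symbol vanishes exactly for the currents that are equivalent to quadratic currents of lower weight. It therefore identifies the complexifications of the three spaces in Proposition~\ref{count} with $\K_{2n+1,2n+1}$, $\K_{2n+2,2n+2}$, and $\K_{2n+5,2n+1}\oplus\K_{2n+1,2n+5}$. Lemma~\ref{factor} gives the dimensions.
\end{proof}

\section{Correspondence between tensorial and spinorial currents}
\label{conversion}

It remains to match notations. For any 2-forms $F,G$ with spinors $\phi,\psi$, we have
\begin{equation}
F^{+a}{}_cG^{-bc}=-\phi^{AB}\bar\psi^{A'B'},\qquad
F^{+(a}{}_cG^{+b)c}=\tfrac14\eta^{ab}F^+_{cd}G^{+cd},\qquad
F^+_{cd}G^{-cd}=0,
\label{ids}
\end{equation}
together with the conjugate identities. The first expression is symmetric in $ab$. Since ${*F}^\pm=\mp\ii F^\pm$, it follows that $\Psi_T=-2\Phi_T$ and $\Psi_Z=2\Phi_Z$.

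The tensor \eqref{Ydef} is $Y^{abcd}=\frac32\kappa^{ABCD}\epsilon^{A'B'}\epsilon^{C'D'}+\cc$. Split $H^{abc}=H_+^{abc}+H_-^{abc}$ as a 2-form in $bc$. Then $H_{+b}{}^{bc}=-3U^c$, with $U$ as in \eqref{U}. By \eqref{ids}, the terms of \eqref{V} containing $F^+H_-$ or $F^-H_+$ vanish, while $F^+_{bc}H_+^{abc}=4F^{+(a}{}_cH_{+b}{}^{b)c}$. Hence
\[
\Psi_V^a=4F^{+a}{}_cH_{+b}{}^{bc}+\cc=12\,\Phi_V^a .
\]

Finally, Maxwell's equations give $4(D_bF^{[a}{}_c)Y^{b]cde}=(D^aF_{bc})Y^{bcde}$, and the same holds for $G$. The product rule then yields
\begin{equation}
\Psi^a_V-\Psi^a_{\hat V}=4D_b\big(F^{[a}{}_cY^{b]cde}G_{de}+G^{[a}{}_cY^{b]cde}F_{de}\big).
\end{equation}
So the two chiral currents are equivalent, and they remain so when $F$ is replaced by $(\Lie_\xi)^nF$.

\begin{remark}
In the arXiv version of Ref.~\cite{AP}, the second term of \eqref{Vhat} appears, expanded into two terms, with the opposite sign. This is evidently a misprint. The current is introduced there as being equivalent to \eqref{V}, but with the printed sign its divergence for constant $\xi,Y$ is $-2Y^{bcde}D_aF_{bc}D^aG_{de}$, which is not zero.
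\end{remark}

\section{Concluding Remarks}
\label{conclude}

The shape of the classification can be read off from the equation $P=0$. For three null momenta it imposes four independent conditions, and so there are no conservation laws beyond the quadratic ones. For two null momenta it has the solutions $(k,-k)$, which are cut out by only three conditions. The surplus equation is the source of the quadratic conservation laws. Opposite helicities give the stress-energy and zilch currents, and equal helicities give the chiral currents, which for that reason change sign under duality.

We have not rederived the explicit bases of currents or the algebraic properties of the conserved tensors given in Ref.~\cite{AP}, since the classification does not depend on them. Parts (ii) and (iii) of Proposition~\ref{syz} and the description of $\K_{r,s}$ make no use of the magnitude of the helicities, so they apply equally to the massless fields of other spins treated in Ref.~\cite{APspin}.

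\begin{thebibliography}{99}

\bibitem{BH}
E. Bessel-Hagen, \"Uber die Erhaltungss\"atze der Elektrodynamik, Math. Ann. {\bf 84}, 258 (1921).

\bibitem{Lipkin}
D. M. Lipkin, Existence of a new conservation law in electromagnetic theory, J. Math. Phys. {\bf 5}, 696 (1964).

\bibitem{FN}
W. I. Fushchich and A. G. Nikitin, The complete sets of conservation laws for the electromagnetic field, J. Phys. A {\bf 25}, L231 (1992).

\bibitem{AP}
S. C. Anco and J. Pohjanpelto, Classification of local conservation laws of Maxwell's equations, Acta Appl. Math. {\bf 69}, 285 (2001); arXiv:math-ph/0108017.

\bibitem{APspin}
S. C. Anco and J. Pohjanpelto, Conserved currents of massless fields of spin $s\ge1/2$, Proc. R. Soc. Lond. A {\bf 459}, 1215 (2003); arXiv:math-ph/0202019.

\bibitem{GD}
I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys {\bf 30}(5), 77 (1975).

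\bibitem{AG}
L. Abellanas and A. Galindo, Conserved densities for linear evolution systems, Commun. Math. Phys. {\bf 79}, 341 (1981).

\bibitem{Vin}
A. M. Vinogradov, The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws I, II, J. Math. Anal. Appl. {\bf 100}, 1 (1984).

\bibitem{Verb}
A. Verbovetsky, Notes on the horizontal cohomology, arXiv:math/9803115.

\bibitem{Tsu}
T. Tsujishita, Conservation laws of free Klein Gordon fields, Lett. Math. Phys. {\bf 3}, 445 (1979).

\bibitem{GSV}
O. A. Gelfond, E. D. Skvortsov, and M. A. Vasiliev, Higher spin conformal currents in Minkowski space, arXiv:hep-th/0601106.

\bibitem{GV}
O. A. Gelfond and M. A. Vasiliev, Conserved higher-spin charges in $AdS_4$, arXiv:1412.7147.

\bibitem{Tat}
Yu. A. Tatarenko, Bilinear higher-spin currents in the unfolded formalism, arXiv:2509.02364.

\bibitem{PA}
J. Pohjanpelto and S. C. Anco, Generalized symmetries of massless free fields on Minkowski space, SIGMA {\bf 4}, 004 (2008); arXiv:0801.1892.

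\bibitem{PR}
R. Penrose and W. Rindler, {\it Spinors and Space-Time}, Vols. 1 and 2 (Cambridge University Press, 1984, 1986).

\bibitem{CLO}
D. Cox, J. Little, and D. O'Shea, {\it Ideals, Varieties, and Algorithms}, 4th ed. (Springer, 2015), Chaps. 2 and 4.

\bibitem{vdE}
A. van den Essen, An algorithm to compute the invariant ring of a $G_a$-action on an affine variety, J. Symbolic Comput. {\bf 16}, 551 (1993).

\end{thebibliography}

\end{document}
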